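\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\reg}{\mD(n,\Sigma,c_1,c_2)}

\title{Fully graphic regions are $P$-stable: a short proof by counting edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\reg$ be the region formed by the integer sequences of length $n$ that have even sum $\Sigma$ and all entries between $c_2$ and $c_1$, where $n>c_1\ge c_2\ge 1$. Erd\H{o}s, Lippner, Nevo and Soukup proved that this region is $3n^{13}$-stable whenever each of its members is graphic. We give a short, self-contained proof of their theorem, with the better bound $n^{11}/2$. The hypothesis is used only once, to bound the number of edges either in the realizations or in their complements. One edge count then produces the alternating trails needed for stability.
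\end{abstract}

\section{Introduction}\label{sec:intro}

A common way to sample graphs with prescribed degrees is to run the switch Markov chain, which repeatedly trades two edges for two others on the same four vertices. Much of the analysis of this chain rests on $P$-stability, a notion due to Jerrum and Sinclair~\cite{JS90}. It asks that a small change in the degrees should multiply the number of realizations by at most a polynomial factor.

Since $P$-stability compares two numbers that are hard to compute, it is useful to derive it from conditions that are easy to test. Erd\H{o}s, Lippner, Nevo and Soukup~\cite{ELNS} found such a condition: it is enough that all sequences with the same length, the same sum and the same degree bounds are graphic. Their proof is a long structural case analysis. \textbf{In this paper we replace that analysis by a single edge count, and obtain a smaller exponent.}

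Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:old} reviews earlier work, and Section~\ref{sec:new} states the results. The whole proof is in Section~\ref{sec:proof}, and it uses no outside result.

\subsection{Preliminaries}\label{sec:prelim}

All graphs are simple and have vertex set $V=\{1,\dots,n\}$. We write $\Gamma(v)$ for the neighborhood of a vertex $v$, and $\Gamma(Y)=\bigcup_{y\in Y}\Gamma(y)$. For an integer sequence $D=(d_1,\dots,d_n)$, let $\G(D)$ be the set of its \textbf{realizations}, the graphs in which each vertex $v$ has degree $d_v$. The sequence is \textbf{graphic} if $\G(D)\neq\emptyset$. Its \textbf{complement} is $\overline D=(n-1-d_1,\dots,n-1-d_n)$. Complementing graphs is a bijection from $\G(D)$ to $\G(\overline D)$.

\paragraph{Degree sequence regions}
For integers $n>c_1\ge c_2\ge1$ and an even integer $\Sigma$, the \textbf{simple region} with these parameters is
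\[
\reg=\Big\{D\in\mathbb Z^n:\ c_2\le d_v\le c_1\text{ for all }v,\ \ \textstyle\sum_v d_v=\Sigma\Big\}.
\]
It is \textbf{fully graphic} if it has no non-graphic member.

\paragraph{$P$-stability}
Let $e_p$ be the $p$th unit vector. For a graphic sequence $D$ put
\[
\partial^{++}(D)=\sum_{1\le p<q\le n}\frac{|\G(D+e_p+e_q)|}{|\G(D)|}.
\]
A family of sequences is \textbf{$f(n)$-stable} if $\partial^{++}(D)\le f(n)$ for each of its graphic members $D$, where $n$ is the length of $D$. It is \textbf{$P$-stable} if this holds for some polynomial $f$.

\subsection{Previous results}\label{sec:old}

Jerrum, McKay and Sinclair~\cite{JMS92} deduced $P$-stability from explicit inequalities in $n,\Sigma,c_1,c_2$, by finding short alternating trails. Erd\H{o}s, Mikl\'os and Soukup~\cite{EMS} refined their method and showed that full graphicality suffices when it is assumed for every even value of $\Sigma$. They asked whether one value of $\Sigma$ is enough. The answer is the theorem that we reprove.

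\begin{theorem}[{Erd\H{o}s, Lippner, Nevo, Soukup \cite[Theorem 1.3]{ELNS}}]\label{tm:old}
Every fully graphic region $\reg$ is $3n^{13}$-stable.
\end{theorem}

The proof in~\cite{ELNS} supposes that a certain alternating trail of length at most $11$ is missing. It refines the vertex partition of~\cite{JMS92}, distinguishes two cases, and rewires the graph step by step until a non-graphic member of the region appears. The same authors treat bipartite and directed graphs in~\cite{ELNS2}, again by constructing a non-graphic member. The paper~\cite{ELNS} also contains a partial converse of Theorem~\ref{tm:old}, which we do not discuss.

The link to sampling is the following result of~\cite{unified}: on any $P$-stable family, the switch chain comes within total variation distance $\delta$ of the uniform distribution in time polynomial in $n$ and $\log(1/\delta)$. Polynomial mixing has recently been announced for all bipartite degree sequences~\cite{FQW} and for all graphic sequences~\cite{OAI}. Mixing alone does not give Theorem~\ref{tm:old}, since the graphic sequences as a whole are not $P$-stable~\cite{JMS92}.

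\subsection{New results}\label{sec:new}

\begin{theorem}\label{tm:main}
Let $\reg$ be fully graphic and let $D\in\reg$. Then
\[
|\G(D+e_p+e_q)|\le n^9\,|\G(D)|\qquad\text{for all }p,q\in V .
\]
In particular, $\partial^{++}(D)\le n^{11}/2$.
\end{theorem}

This contains Theorem~\ref{tm:old}. Together with~\cite{unified}, it also gives the consequence drawn in~\cite{ELNS}.

\begin{corollary}
The union of all fully graphic simple regions is $P$-stable, and the switch chain mixes rapidly on it.
\end{corollary}

We derive Theorem~\ref{tm:main} from a criterion that concerns one sequence rather than a region.

\begin{definition}\label{df:light}
An integer sequence $D=(d_1,\dots,d_n)$ with even sum $2m$ is \textbf{light} if there are integers $0\le c\le h\le n$ such that
\begin{enumerate}[(a)]
\item $d_v\ge c$ for every $v$;
\item $d_v\ge h-1$ for at least $h$ indices $v$;
\item $m\le\binom h2+c(n-h)$.
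\end{enumerate}
\end{definition}

\begin{theorem}\label{tm:light}
If $D$ is light, then $|\G(D+e_p+e_q)|\le n^7\,|\G(D)|$ for all $p,q\in V$.
\end{theorem}

Several ingredients of the proof are borrowed. The reduction to two vertices with equal neighborhoods, the sets $X,Y,K$ of Section~\ref{sec:clique} (up to a small change in $Y$), and the trails of Section~\ref{sec:trail} come from~\cite{JMS92}; see also \cite[Lemma 4.5]{EMS} and \cite[Section 2]{ELNS}. Testing a region on an extremal member is an idea of~\cite{EMS}. The index $h$ in Section~\ref{sec:compl} is the Durfee number, a variant of which appears in the work of Hammer and Simeone on splittance~\cite{HS81}.

The new steps are Lemma~\ref{lem:compl} and the count in Claim~\ref{cl:clique}. Where~\cite{EMS} estimates the degree sum of $K$, we estimate the number of all edges, which is constant on the region.

\section{Full graphicality implies $P$-stability}\label{sec:proof}

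We state two lemmas, deduce both theorems from them, and then prove the lemmas in Sections~\ref{sec:compl}--\ref{sec:trail}.

\begin{lemma}\label{lem:compl}
If $D$ belongs to a fully graphic region $\reg$, then $D$ or $\overline D$ is light.
\end{lemma}

Following~\cite{ELNS}, a \textbf{witness trail} from $p$ to $q$ is a vertex sequence $p=x_0,x_1,\dots,x_\ell=q$ of odd length $\ell$ in which the pairs $x_ix_{i+1}$ are all different and are alternately edges and non-edges, starting with an edge. Consecutive vertices are distinct, but $p=q$ is allowed. Exchanging edges and non-edges along such a trail turns a realization of $D+e_p+e_q$ into a realization of $D$.

\begin{lemma}\label{lem:trail}
Let $D$ be light, and let $G\in\G(D+e_p+e_q)$ satisfy $\Gamma(p)=\Gamma(q)$. Then $G$ has a witness trail from $p$ to $q$ of length $3$, $5$ or $7$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{tm:light} from Lemma~\ref{lem:trail}]
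Put $N=|\G(D)|$. A graph as in Lemma~\ref{lem:trail} is determined by its trail and the resulting realization of $D$. There are at most $n^6$ possible trails: list the inner vertices, and repeat the last one until the list has six entries. So at most $n^6N$ graphs in $\G(D+e_p+e_q)$ have $\Gamma(p)=\Gamma(q)$. This settles the case $p=q$.

Let $p\ne q$, say with $d_p\le d_q$. At most $N$ graphs in $\G(D+e_p+e_q)$ contain the edge $pq$, as we see by deleting it. In every graph not yet counted there is a vertex $x\in\Gamma(q)\setminus\Gamma(p)$, and $x\ne p,q$. Replacing the edge $qx$ by $px$ gives a realization of $D+2e_p$, which together with $x$ determines the graph. By the case $p=q$, there are at most $(n-2)n^6N$ such graphs. The total is at most $(n^6+1+(n-2)n^6)N\le n^7N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:main} from Theorem~\ref{tm:light} and Lemma~\ref{lem:compl}]
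If $D$ is light, Theorem~\ref{tm:light} applies directly. Otherwise $\overline D$ is light, so for all $x,y\in V$,
\[
|\G(D-e_x-e_y)|=|\G(\overline D+e_x+e_y)|\le n^7|\G(\overline D)|=n^7|\G(D)|.
\]
In any $G\in\G(D+e_p+e_q)$ the vertices $p$ and $q$ have degree at least $2$, so we can choose two different edges $px$ and $qy$. Deleting them leaves a realization of $D-e_x-e_y$, which together with $(x,y)$ determines $G$. Hence $|\G(D+e_p+e_q)|\le n^2\cdot n^7|\G(D)|$. Summing over $p<q$ gives the bound on $\partial^{++}(D)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:compl}: a sequence or its complement is light}\label{sec:compl}

Relabel so that $d_1\ge\dots\ge d_n$, and let $h$ be the largest index with $d_h\ge h$. Then $1\le h<n$ and
\[
c_1\ge d_h\ge h\ge d_{h+1}\ge c_2 .
\]
So $D$ meets every requirement of Definition~\ref{df:light}, except possibly (c), with the parameters $(c_2,h)$. The same is true of $\overline D$ with the parameters $(n-1-c_1,\,n-h)$, because its last $n-h$ entries are at least $n-h-1$. It remains to check (c) for one of the two.

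Choose $D'\in\reg$ with $d'_1+\dots+d'_h$ as large as possible. Then either $d'_v=c_2$ for all $v>h$, or $d'_v=c_1$ for all $v\le h$, since otherwise we could move a unit into the first $h$ entries. As the region is fully graphic, $D'$ has a realization $F$, and $F$ has $m=\Sigma/2$ edges.

In the first case, every edge of $F$ lies inside $\{1,\dots,h\}$ or meets one of the other $n-h$ vertices, which have degree $c_2$. Thus
\[
m\le\binom h2+c_2(n-h),
\]
which is (c) for $D$. In the second case, the same count in the complement of $F$ gives
\[
\binom n2-m\le\binom{n-h}2+(n-1-c_1)h,
\]
which is (c) for $\overline D$.\qed

\subsection{Proof of Lemma~\ref{lem:trail}: finding a non-edge}\label{sec:clique}

Take $c,h,m$ from Definition~\ref{df:light} and write $\ep=e_p+e_q$. The graph $G$ has $m+1$ edges, and a vertex $v$ has degree $d_v+\ep_v$. Define
\[
X=\Gamma(p)=\Gamma(q),\qquad
Y=\{y\in V\setminus X:\ |\Gamma(y)\cap X|<c\},\qquad
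K=X\cup\Gamma(Y).
\]
The vertices $p$ and $q$ lie outside $X$ and have no neighbor in $Y$, so $p,q\notin K$. Moreover,
\begin{equation}\label{eq:nbrs}
\text{every $v\notin K$ has at least $c+\ep_v$ neighbors in $K$.}
\end{equation}
Indeed, if $v\in Y\cup\{p,q\}$, then all of its $d_v+\ep_v$ neighbors are in $K$. Any other $v\notin K$ has $\ep_v=0$ and at least $c$ neighbors in $X$.

\begin{claim}\label{cl:clique}
$K$ is not a clique.
\end{claim}

\begin{proof}
Suppose that it is. Let $k=|K|$ and $t=\max(h,k)$. Choose a set $A\subseteq V\setminus K$ of $t-k$ vertices with $d_v\ge t-1$. If $k\ge h$, this set is empty, and otherwise it exists by (b). Let $B$ consist of the remaining $n-t$ vertices.

We count three disjoint classes of edges: those inside $K$, those meeting $A$, and those between $B$ and $K$. Using \eqref{eq:nbrs} for the last class, we get
\begin{align*}
m+1&\ \ge\ \binom k2+\Bigg[\sum_{v\in A}(t-1+\ep_v)-\binom{t-k}2\Bigg]+\sum_{v\in B}(c+\ep_v)\\
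&\ =\ \binom t2+c(n-t)+2 .
\end{align*}
The equality holds because $p,q\in A\cup B$ and $\binom k2+(t-k)(t-1)-\binom{t-k}2=\binom t2$.

The function $g(j)=\binom j2+c(n-j)$ satisfies $g(j+1)-g(j)=j-c$, and $t\ge h\ge c$. Hence $g(t)\ge g(h)\ge m$ by (c). We obtain $m+1\ge m+2$, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:trail}: extending the non-edge to a trail}\label{sec:trail}

By Claim~\ref{cl:clique}, there are distinct non-adjacent vertices $z,z'\in K$. If $z\in X$, put $x=z$. Otherwise pick a neighbor $y\in Y$ of $z$ and a vertex $x\in X\setminus\Gamma(y)$. In the latter case there are at least two choices for $x$, since $|X|\ge c+1$ and $|\Gamma(y)\cap X|\le c-1$. Choose $x'$, and if needed $y'$, for $z'$ in the same way. The two choices allow us to ensure that $x\ne x'$.

Writing $-$ for an edge and $\cdots$ for a non-edge, consider
\[
p-x\cdots y-z\cdots z'-y'\cdots x'-q ,
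\]
where the part $x\cdots y-z$ shrinks to the single vertex $x=z$ if $z\in X$, and likewise for $z'$. This sequence alternates and has length $3$, $5$ or $7$. We check that no pair occurs twice among those that are present.
\begin{itemize}
\item The edges $px$ and $qx'$ meet $X$ in $\{x\}$ and $\{x'\}$, respectively, while the edges $yz$ and $y'z'$ avoid $X$. Also $yz\ne y'z'$, because no edge contains both $z$ and $z'$.
\item The non-edges $xy$ and $x'y'$ meet $X$ in $\{x\}$ and $\{x'\}$, respectively. They differ from $zz'$, because $z\notin\{x,y\}$ and $z'\notin\{x',y'\}$.
\end{itemize}
So the sequence is a witness trail. This proves Lemma~\ref{lem:trail}, and with it Theorems~\ref{tm:light} and~\ref{tm:main}.\qed

\section{Future directions}

We have not tried to optimize the exponent, and it would be interesting to know the least $a$ for which all fully graphic simple regions are $O(n^a)$-stable. One may also ask whether an edge count of the same kind shortens the proofs for bipartite and directed graphs in~\cite{ELNS2}.

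\end{document}
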